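\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}

\title{Tree Modules in Parabolic Weyl Orbits of Schur Roots}
\author{Claude}
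\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ringel's question whether every root of a quiver is the dimension vector of an indecomposable tree module, and of more than one if the root is imaginary. First we show that matrix reduction can be carried out inside ladder determinantal varieties without losing indecomposability. Then we answer the question affirmatively, in characteristic zero, for the orbits of Schur roots under a class of parabolic subgroups of the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

By Kac's theorem \cite{Kac:80, Kac:82}, the dimension vectors of the indecomposable representations of a quiver are the positive roots of its underlying graph. The theorem does not exhibit these representations. An indecomposable representation of total dimension $n$ has at least $n-1$ non-zero matrix entries in any basis, and it is called a tree module if this bound is attained. Ringel proves in \cite{Ringel:98} that exceptional representations are tree modules. He asks there whether every positive root is the dimension vector of an indecomposable tree module, and of more than one if the root is imaginary. Kinser \cite{Kinser:13} and Kinser and Weist \cite{KW:19} relate this question to Kac polynomials and to cell decompositions.

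Weist gives a positive answer for generalized Kronecker quivers \cite{Weist:10}, and for imaginary Schur roots and isotropic roots \cite{Weist:12}. The main tools for other roots are Ringel's universal extension functors \cite{Ringel:80} and their generalizations, see \cite{Wiedemann:08, Weist:15, FW:18}. The functor attached to a simple representation $S_j$ realizes the reflection $s_j$ and preserves tree modules, but it applies only to representations $M$ with $\Hom(M,S_j) = \Hom(S_j,M) = 0$. This is a real obstacle. Even if the general representation of dimension vector $e$ satisfies these conditions at a set of vertices, there may be no tree module of dimension vector $e$ that does (Example \ref{e:thin}).

Our main result overcomes this obstacle for a class of roots which we now define. Let $Q$ be an acyclic quiver with Euler form $\langle -,- \rangle$ and simple roots $\alpha_j$. We call a set $J$ of vertices \emph{admissible} for a dimension vector $e$ if
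\begin{enumerate}
\item[(A1)] $\langle e,\alpha_j \rangle \leq 0$ and $\langle \alpha_j,e \rangle \leq 0$ for all $j \in J$, and
\item[(A2)] every connected component of the full subquiver on $J \cap \supp e$ is a directed path $j_1 \to \dots \to j_r$ with $r \geq 1$.
\end{enumerate}
These conditions put no restriction on the vertices outside the support of $e$. So the subgroup $W_J$ of the Weyl group generated by the $s_j$ with $j \in J$ may be infinite.

\begin{thm} \label{t:main}
Let the ground field be algebraically closed of characteristic zero. Let $e$ be a Schur root of $Q$ and let $J$ be admissible for $e$. Then every root in $W_Je$ is the dimension vector of an indecomposable tree module. If $e$ is imaginary, then each of these roots is the dimension vector of at least two non-isomorphic indecomposable tree modules.
\end{thm}

For $J = \emptyset$ this is the result of Ringel and Weist on Schur roots. In general the theorem covers non-Schur roots with arbitrarily many parameters, with no bound on the size of $e$ or of $Q$ and no assumption on the multiplicities of the arrows. It does not cover all roots, so it is a partial answer to Ringel's question.

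The proof rests on a second result, Theorem \ref{t:core}. We forget the vector spaces at the vertices of $J$ and retain only the compositions of maps along paths through $J$. These form matrices which are subject to rank conditions. We apply Belitskii's reduction algorithm, as presented by Sergeichuk \cite{Sergeichuk:00}, directly to this singular variety. The ranks may drop when a parameter is specialized, but a computation of torus weights shows that indecomposability survives. The lost dimensions are restored afterwards by attaching real root representations.

The paper is organized as follows. Section \ref{s:not} fixes notation. In Section \ref{s:torus} we show that general indecomposability passes to suitable divisors. Section \ref{s:red} describes one step of the reduction, and Section \ref{s:core} runs it under rank conditions. In Section \ref{s:real} we treat the real root representations which are attached in Section \ref{s:glue}, where Theorem \ref{t:main} is proved. Section \ref{s:appl} contains an application and examples.

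\section{Quiver Representations and Ladder Matrices} \label{s:not}

Throughout, $k$ is algebraically closed of characteristic zero, and quivers are finite and acyclic. An arrow $a$ has source $s(a)$ and target $t(a)$. We write $\Rep(Q,d)$ for the space of representations of dimension vector $d$, and
$$
\langle d,e \rangle = \sum_{i \in Q_0} d_ie_i - \sum_{a \in Q_1} d_{s(a)}e_{t(a)}, \qquad (d,e) = \langle d,e \rangle + \langle e,d \rangle, \qquad s_j(d) = d - (d,\alpha_j)\alpha_j.
$$
Recall that $\langle \dimv M, \dimv N \rangle = \dim \Hom(M,N) - \dim \Ext^1(M,N)$. A Schur root is a dimension vector whose general representation has endomorphism ring $k$.

Choose bases of the spaces $M_i$ of a representation $M$. The \emph{coefficient quiver} has the basis vectors as its vertices and one arrow for each non-zero matrix entry. We call $M$ a \emph{tree module} if its coefficient quiver is a tree for some choice of bases.

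Let $J \subseteq Q_0$ and $I = Q_0 - J$. Let $\hat Q$ be the quiver with vertex set $I$ whose arrows are the paths of positive length in $Q$ with both ends in $I$ and all inner vertices in $J$. Composing maps defines an additive functor $M \mapsto \hat M$ from representations of $Q$ to representations of $\hat Q$. We call $M$ \emph{reduced} if $\Hom(M,S_j) = \Hom(S_j,M) = 0$ for all $j \in J$.

For the rest of this section, and in Sections \ref{s:red} and \ref{s:core}, assume that every component of the full subquiver on $J$ is a directed path. Fix bases of spaces $N_i$ for $i \in I$. A representation of $\hat Q$ on these spaces is a collection of matrices of two kinds.
\begin{itemize}
\item Every arrow of $Q$ between vertices of $I$ gives a \emph{free matrix}.
\item Every component $j_1 \to \dots \to j_r$ of $J$ gives a \emph{ladder matrix} $f$. Its columns are the pairs $v = (a,b)$ of an arrow $a: i \to j_p$ with $i \in I$ and a basis vector $b$ of $N_i$; we put $\ell(v) = p$. Its rows are the pairs $u = (a,b)$ of an arrow $a: j_p \to i$ with $i \in I$ and a basis vector $b$ of $N_i$; we put $\ell(u) = p$. The entry $f(u,v)$ is defined if $\ell(v) \leq \ell(u)$, and it is the matrix coefficient of the corresponding path.
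\end{itemize}
Let $f^{(p)}$ be the rectangular submatrix of $f$ given by $\ell(v) \leq p \leq \ell(u)$. The following is the uniqueness of minimal realizations, familiar from linear systems theory.

\begin{lem} \label{l:minimal}
If $M$ is reduced, then $\dim M_{j_p} = \rk f^{(p)}$. The functor $M \mapsto \hat M$ is fully faithful on reduced representations.
\end{lem}

\begin{proof}
The map $f^{(p)}$ factors through $M_{j_p}$. The first factor is surjective by induction on $p$, because $M$ has no quotient $S_j$. The second is injective by descending induction, because $M$ has no subrepresentation $S_j$. So $M_{j_p} \cong \im f^{(p)}$. Under these isomorphisms all maps of $M$ are given by $\hat M$ and by coordinate projections. Hence $M$ is recovered functorially from $\hat M$.
\end{proof}

\section{Torus Weights and Indecomposability} \label{s:torus}

Let $R$ be a subalgebra of $\prod_i \End(N_i)$. Its unit group $R^\times$ is connected. Let $X$ be an irreducible, locally closed, $R^\times$-stable set of representations of $\hat Q$ on the spaces $N_i$, and assume that $\End(x) \subseteq R$ for all $x \in X$. We call an irreducible set of representations \emph{generically indecomposable} if its general point is indecomposable. Recall that indecomposability is a constructible condition.

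\begin{lem} \label{l:divisor}
Suppose that $X$ is generically indecomposable. Let $\tilde D$ be a prime divisor on the normalization $\tilde X$ along which some non-zero $R^\times$-invariant rational function $h$ has a zero or a pole. Then the image $D \subseteq X$ of $\tilde D$ is generically indecomposable.
\end{lem}

\begin{proof}
The action lifts to $\tilde X$ and preserves $\tilde D$. For an idempotent $\pi \neq 0,1$ of $R$, the torus $T_\pi = \{ t\pi + 1 - \pi \mid t \in k^\times \}$ fixes $x$ if and only if $\pi \in \End(x)$. In that case it also fixes the finitely many preimages of $x$ in $\tilde X$.

Assume that the general point of $D$ is decomposable. There are only finitely many conjugacy classes of idempotents in $R$. So there are a torus $T = T_\pi$ and an irreducible component $C$ of $\tilde D^T$ such that $R^\times C$ is dense in $\tilde D$. Choose $y \in C$ which is a smooth point of $\tilde X$ and of $\tilde D$ and lies on no other component of the divisor of $h$. This is possible because these conditions define a dense, open, $R^\times$-stable subset of $\tilde D$.

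Near $y$, the function $h$ is a unit times a non-zero power of an equation of $\tilde D$. As $h$ is invariant, $T$ acts with weight zero on the normal line of $\tilde D$ at $y$. The fixed locus $\tilde X^T$ is smooth at $y$, and its tangent space is the zero weight space of $T_y\tilde X$. So its component $C'$ through $y$ contains $C$ and is not contained in $\tilde D$. The closure of $R^\times C'$ is irreducible and strictly contains the divisor $\tilde D$. It therefore equals $\tilde X$, and the general point of $X$ is decomposable. This is a contradiction.
\end{proof}

\begin{cor} \label{c:cut}
Suppose that $X$ is generically indecomposable and that $c_1,\dots,c_n$ are invariant regular functions on $X$. Every irreducible component $Y$ of their common zero set which has codimension $n$ in $X$ is generically indecomposable.
\end{cor}

\begin{proof}
Put $X_0 = X$ and let $X_p$ be a component of $X_{p-1} \cap \{c_p = 0\}$ which contains $Y$. Then $X_n = Y$, so the dimension drops by exactly one in each step. Apply Lemma \ref{l:divisor} $n$ times.
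\end{proof}

\section{Reduction of Ladder Matrices} \label{s:red}

For free matrices the procedure of this section is that of \cite{Sergeichuk:00}. For a ladder matrix we do not put the matrix itself into normal form, but the two factors of a triangular factorization.

\begin{defn} \label{d:stage}
A \emph{stage} consists of the following data.
\begin{enumerate}
\item[(S1)] A representation $M^0$ of $Q$ with $M^0_i = N_i$ for $i \in I$, together with bases for which its coefficient quiver is a forest
$$
\Gamma = \bigsqcup_\sigma \Gamma_\sigma \times \{1,\dots,m_\sigma\}.
$$
Here the $m_\sigma$ copies of the tree $\Gamma_\sigma$ carry identical data, including the data in (S4). So $R_0 = \prod_\sigma \Mat_{m_\sigma}(k)$ acts on $M^0$ by endomorphisms. We put $x_0 = \hat M^0$. A \emph{strip} of type $\sigma$ is a set $\{b\} \times \{1,\dots,m_\sigma\}$, where $b$ is a vertex of $\Gamma_\sigma$ lying over $I$. The rows and the columns of all matrices are divided into strips accordingly.

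\item[(S2)] A total order on the strips of each $N_i$, and a subalgebra $R = R_0 \oplus \rr$ of $\prod_{i \in I} \End(N_i)$, where $\rr$ is an ideal which maps every strip into the span of the smaller ones. The row strips and the column strips of each matrix are totally ordered as well, compatibly with these orders and, for a ladder matrix, with $\ell$.

We say that a block $(\mu,\nu)$ of a matrix, with row strip $\mu$ and column strip $\nu$, \emph{precedes} the block $(\mu',\nu')$ of the same matrix if $\mu \geq \mu'$ and $\nu \leq \nu'$.

\item[(S3)] A set $\PP$ of blocks, closed under passing to preceding blocks, such that $[r,x_0] = rx_0 - x_0r$ vanishes on $\PP$ for all $r \in R$. The free matrices of $x_0$ vanish outside $\PP$.

\item[(S4)] For each ladder matrix, a set of positions $s = (u_s,v_s)$ in $\PP$, called \emph{pivots}, which lie in distinct rows and distinct columns, and scalars $L(u,s)$ and $U(s,v)$. We require $L(u_s,s) = U(s,v_s) = 1$. If $L(u,s) \neq 0$ and $u \neq u_s$, then $u$ lies in a smaller strip than $u_s$ and $(u,v_s)$ lies in $\PP$. If $U(s,v) \neq 0$ and $v \neq v_s$, then $v$ lies in a larger strip than $v_s$ and $(u_s,v)$ lies in $\PP$.

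These data describe $M^0$ on the component $j_1 \to \dots \to j_r$. The basis of $M^0_{j_p}$ consists of one vector $s_p$ for each pivot $s$ with $\ell(v_s) \leq p \leq \ell(u_s)$. The arrow $j_p \to j_{p+1}$ sends $s_p$ to $s_{p+1}$, or to zero if $p = \ell(u_s)$. The column $v$ is sent to $\sum_s U(s,v)s_{\ell(v)}$, and $s_{\ell(u)}$ has coefficient $L(u,s)$ on the row $u$.
\end{enumerate}
The \emph{space of the stage} is the affine space $A$ of representations of $\hat Q$ which agree with $x_0$ on $\PP$.
\end{defn}

By (S4), each ladder matrix of $x_0$ is the product $LU$, restricted to the positions where it is defined. Call a linear operator on the rows or on the columns \emph{triangular} if it maps each strip into the span of that strip and the smaller ones. When a matrix is multiplied by triangular operators, each block of the result depends only on the blocks which precede it. In particular such products make sense for ladder matrices, and $R^\times$ acts on $A$.

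Suppose that $\PP$ does not contain all blocks. Choose a block $(\mu,\nu) \notin \PP$ such that all other blocks preceding it lie in $\PP$. Let $\tau$ be the type of $\mu$ and $\sigma$ the type of $\nu$, and put $E = \Hom(k^{m_\sigma},k^{m_\tau})$. Define
$$
\phi: A \to E,\ x \mapsto (x-x_0)_{\mu\nu}, \qquad \partial: R \to E,\ r \mapsto [r,x_0]_{\mu\nu}.
$$
Write $r_\sigma$ for the component of $r \in R$ in $\Mat_{m_\sigma}(k)$. From $gxg^{-1} - x_0 = g(x-x_0)g^{-1} + [g,x_0]g^{-1}$ we obtain
\begin{equation} \label{e:action}
\phi(gxg^{-1}) = (g_\tau\phi(x) + \partial g)g_\sigma^{-1} \qquad \text{for } g \in R^\times,\ x \in A.
\end{equation}
The map $\partial$ is a derivation which vanishes on $R_0$. Its image $\partial(\rr)$ is therefore an $R_0$-subbimodule of $E$, so it is $0$ or $E$. We call $\phi_0 \in E$ a \emph{normal form} in the following cases.
\begin{enumerate}
\item[(N1)] $\partial \neq 0$ and $\phi_0 = 0$. Here $R^\times$ acts transitively on $E$.
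\item[(N2)] $\partial = 0$, $\sigma \neq \tau$, and $\phi_0$ is the direct sum of an identity matrix and a zero matrix. Here the orbits in $E$ are determined by the rank.
\item[(N3)] $\partial = 0$, $\sigma = \tau$, and $\phi_0$ is the direct sum of one nilpotent Jordan block and a zero matrix. Here $R^\times$ acts on $E$ by conjugation.
\end{enumerate}

\begin{lem} \label{l:step}
For every normal form $\phi_0$ there is a stage with
$$
\PP' = \PP \cup \{(\mu,\nu)\}, \qquad A' = \phi^{-1}(\phi_0), \qquad R' = \{ r \in R \mid \partial r + r_\tau\phi_0 - \phi_0r_\sigma = 0 \},
$$
whose ordered strips refine the given ones. An element of $R^\times$ which maps a point of $A'$ into $A'$ lies in $R'^\times$.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{e:action}. If $\phi_0 = 0$ we keep $M^0$ and the strips; note that $R' = R_0 \oplus (\rr \cap \ker \partial)$. So let $\phi_0 \neq 0$, and hence $\partial = 0$.

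If the block belongs to a free matrix, we insert $\phi_0$ there. Suppose that it belongs to a ladder matrix. By (S1), either all rows of $\mu$ contain a pivot or none does, and likewise for the columns of $\nu$. We distinguish three cases.
\begin{enumerate}
\item[(i)] The rows of $\mu$ contain pivots. These lie in column strips smaller than $\nu$. Set $U(s,v) = \phi_0(u_s,v)$ for $u_s \in \mu$ and $v \in \nu$.
\item[(ii)] The rows of $\mu$ contain no pivots, but the columns of $\nu$ do. These lie in row strips larger than $\mu$. Set $L(u,s) = \phi_0(u,v_s)$ for $u \in \mu$ and $v_s \in \nu$.
\item[(iii)] Neither contains pivots. Declare the non-zero positions of $\phi_0$ to be new pivots, with no further non-zero entries in $L$ and $U$. They lie in distinct rows and distinct columns.
\end{enumerate}
The entries set in (i) and (ii) were zero before. In all cases the new point $x_0'$ lies in $A$ and satisfies $\phi(x_0') = \phi_0$. This gives (S3) and (S4).

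A non-zero entry of $\phi_0$ in position $(t',t)$ joins the copy $\Gamma_\sigma \times \{t\}$ to the copy $\Gamma_\tau \times \{t'\}$, either by one arrow or by a path of new vertices. In case (N2) the copies are joined in disjoint pairs, which form a new type. In case (N3) some copies are joined in a single chain, which forms a new type of multiplicity one. So we have a forest as in (S1) again. Let $R_0' \subseteq R_0$ be the corresponding algebra.

It remains to order the parts into which the strips are split. In case (N2) we let $\ker \phi_0$ come first in each strip of type $\sigma$, and $\im \phi_0$ in each strip of type $\tau$. In case (N3) let $b_1,\dots,b_n$ be the Jordan chain, with $\phi_0b_1 = 0$, and let $C$ be the set of remaining basis vectors. We use the order $b_1 < C < b_2 < \dots < b_n$. The corresponding flag consists of $\im \phi_0^{n-1}$ and the kernels of the powers of $\phi_0$. In both cases $R' \cap R_0$ is triangular for this order, and its block diagonal part is $R_0'$. Since $R' = (R' \cap R_0) \oplus \rr$, condition (S2) holds.
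\end{proof}

We also need symmetries which do not come from isomorphisms of representations. Let $\GG$ be the product of the following groups, each acting on a single matrix. For a free matrix take the translations by matrices which vanish on $\PP$. For a ladder matrix take the pairs $(g,h)$ of invertible triangular operators such that $f \mapsto gfh^{-1}$ fixes the entries of $x_0$ on $\PP$. The latter group is open in a linear space. So $\GG$ is connected, and it acts on $A$. The group $\GG'$ of the stage in Lemma \ref{l:step} is contained in $\GG$.

\begin{lem} \label{l:sym}
One of the following holds.
\begin{enumerate}
\item[(T)] The group $\GG$ contains a copy of the additive group of $E$ which acts on $\phi$ by translations.
\item[(D)] The function $\rk \phi$ is $\GG$-invariant, and $\GG$ contains a copy of $\GL_{m_\tau} \times \GL_{m_\sigma}$ which acts on $\phi$ by left and right multiplication. The action of $\GL_{m_\tau}$ on $A$ extends to $\Mat_{m_\tau}(k)$.
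\end{enumerate}
\end{lem}

\begin{proof}
For a free matrix (T) holds. For a ladder matrix write $LU = \tilde L\Pi\tilde U$, where $\Pi$ has entry $1$ at the pivots and $0$ elsewhere. Here $\tilde L$ is the identity matrix with the column $u_s$ replaced by $L(-,s)$ for every $s$, and $\tilde U$ is the identity matrix with the row $v_s$ replaced by $U(s,-)$. Both are triangular with identity blocks on the diagonal. The coordinate change $f \mapsto \tilde L^{-1}f\tilde U^{-1}$ therefore does not affect $\phi$. So we may assume that the entries on $\PP$ are those of $\Pi$ and that $\phi = f_{\mu\nu}$.

In case (i) of the previous proof, add linear combinations of the columns $v_s$ with $u_s \in \mu$ to the columns of $\nu$. This does not change the entries on $\PP$ and adds an arbitrary matrix to $\phi$, so (T) holds. Case (ii) is the same with rows.

In case (iii), all entries on $\PP$ in the rows of $\mu$ and in the columns of $\nu$ are zero. So we may multiply these rows, or these columns, by any matrix. Moreover, $\rk \phi$ differs by a constant from the rank of the rectangle formed by all blocks preceding $(\mu,\nu)$. That rank is $\GG$-invariant, so (D) holds.
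\end{proof}

\section{Tree Modules under Rank Conditions} \label{s:core}

\begin{thm} \label{t:core}
Let $e$ be a Schur root with $\supp e = Q_0$ and let $J$ be admissible for $e$. There is a reduced tree module $M'$ such that $\hat M'$ is indecomposable and
$$
\dim M'_i = e_i \text{ for } i \in I, \qquad \dim M'_j \leq e_j \text{ for } j \in J.
$$
If $e$ is imaginary, there are two such tree modules for which the representations $\hat M'$ are not isomorphic.
\end{thm}

\begin{proof}
Let $Z$ be the closure of $\{\hat M \mid M \in \Rep(Q,e)\}$. It is irreducible, and $\rk f^{(p)} \leq e_{j_p}$ holds on $Z$. By (A1) the general $M$ is reduced, so $Z$ is generically indecomposable by Lemma \ref{l:minimal}.

We begin with the stage in which $\PP$ is empty, $\Gamma$ has no arrows, each $N_i$ is one strip, and $R = \prod_i \End(N_i)$. We construct a sequence of stages, each with a closed irreducible subset $X \subseteq A \cap Z$, such that
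\begin{enumerate}
\item[(a)] every isomorphism between two points of $A$ lies in $R^\times$,
\item[(b)] $X$ is stable under $R^\times$ and under $\GG$, and
\item[(c)] $X$ is generically indecomposable.
\end{enumerate}
An endomorphism algebra is spanned by its units. So (a) implies $\End(x) \subseteq R$, and Section \ref{s:torus} applies.

In the first stage take $X = Z$. We have to check that $Z$ is $\GG$-stable. Adding a multiple of a column $v'$ to a column $v$ with $\ell(v') \leq \ell(v)$ is realized on $M$ by changing the image of $v$ by the same multiple of the image of $v'$, transported along the path to $j_{\ell(v)}$. Row operations are realized dually, and the free matrices are unrestricted. So (b) holds.

Given a stage and $X$, choose a block as in Section \ref{s:red}. We will choose a normal form $\phi_0$ and an irreducible component $X'$ of $X \cap \phi^{-1}(\phi_0)$, in one case after shrinking $X$. Then (a) holds for the new stage by Lemma \ref{l:step}, and (b) holds because $R'^\times$ and $\GG'$ are connected. So only (c) has to be arranged.

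\emph{Cases (N1) and (N2).} There are finitely many orbits in $E$. Let $\phi_0$ represent the orbit whose preimage $X^\circ$ is open and dense in $X$. Its stabilizer is $R'^\times$, so
\begin{equation} \label{e:induced}
X^\circ \cong R^\times \times^{R'^\times} X', \qquad \text{where } X' = X \cap \phi^{-1}(\phi_0).
\end{equation}
As $R'^\times$ is connected, $X'$ is irreducible, and it is generically indecomposable. The same applies in case (N3) if $\phi$ vanishes on $X$. We call the remaining steps \emph{cuts}. In a cut put $m = m_\sigma$. The coefficients of the characteristic polynomial of $\phi$ are invariant functions on $X$.

\emph{Cuts of type (T).} Here $X$ is the product of $E$ and a fiber of $\phi$. The locus where $\phi$ is nilpotent is irreducible of codimension $m$. It is generically indecomposable by Corollary \ref{c:cut}. Let $\phi_0$ be the Jordan block of size $m$ and let $X'$ be the fiber over $\phi_0$. Then $R^\times X'$ is dense in this locus, so (c) holds.

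\emph{Cuts of type (D).} Let $\rho$ be the general rank of $\phi$ on $X$. Suppose first that $\rho = m$. Being closed, $X$ is stable under $\Mat_m(k)$, so it contains a point at which $\phi$ has rank $m-1$. Replace $X$ by a component of $X \cap \{\det \phi = 0\}$ through this point. This preserves (b) by Lemma \ref{l:sym} and (c) by Corollary \ref{c:cut}.

So we may assume $\rho < m$. Let $X^\circ$ be the open subset of $X$ on which $\rk \phi = \rho$. The matrices of rank $\rho$ form one orbit under $\GL_m \times \GL_m$, of dimension $m^2 - (m-\rho)^2$. Hence the fibers of $\phi$ on $X^\circ$ are all isomorphic and of pure dimension. A nilpotent conjugacy class of rank $\rho$ has dimension $m^2 - \sum_p n_p^2$, where $(n_p)$ is the transpose of its Jordan type and $n_1 = m-\rho$. This is at most $m^2 - (m-\rho)^2 - \rho$, with equality for the normal form $\phi_0$ with a Jordan block of size $\rho+1$.

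Let $X'$ be any component of the fiber over $\phi_0$. By this dimension count, the closure of $R^\times X'$ in $X^\circ$ has codimension $\rho$ and is a component of the locus where $\phi$ is nilpotent. That locus is defined in $X^\circ$ by $\rho$ coefficients of the characteristic polynomial. Corollary \ref{c:cut} gives (c).

After finitely many steps $\PP$ contains all blocks and $X = \{x_0\}$. Put $M' = M^0$. The representation $\hat M' = x_0$ is indecomposable. As $R_0 \subseteq \End(x_0)$, we have $R_0 = k$, which means that $\Gamma$ is a tree. By the triangular shape of $L$ and $U$ in (S4), the matrix $f^{(p)}$ factors as a surjection onto $M'_{j_p}$ followed by an injection. So $M'$ is reduced, and $\dim M'_{j_p} = \rk f^{(p)} \leq e_{j_p}$ because $x_0 \in Z$.

Now let $e$ be imaginary. Denote the sets constructed above by $X_0 = Z, X_1, X_2, \dots$. If no cut occurred, then $Z$ would have a dense orbit by \eqref{e:induced}. By Lemma \ref{l:minimal} so would $\Rep(Q,e)$, which is impossible as $\langle e,e \rangle \leq 0$. Let the first cut be performed on $X_n$. Then $h = \tr \phi$ is a non-constant invariant regular function on $X_n$. By \eqref{e:induced} it extends to an invariant rational function on each of $X_{n-1},\dots,X_0$.

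Since $\hat Q$ is acyclic, a one-parameter subgroup of $\prod_i \GL(N_i)$ contracts $Z$ to the origin. An invariant regular function on the normalization of $Z$ therefore takes only the finitely many values which it takes over the origin, and it is constant. So there is a largest $p < n$ such that $h$ is not regular on the normalization of $X_p$. By \eqref{e:induced} it is regular on the normalization of $X_p^\circ$. Hence $h$ has a pole along a divisor whose image $D$ is a component of $X_p - X_p^\circ$. In particular this step is of type (N2). By Lemma \ref{l:divisor}, $D$ is generically indecomposable.

We redo this step with $D$ in place of $X_p$, using the normal form of the general rank of $\phi$ on $D$. Condition (b) holds for the resulting fiber: in case (D) the set $D$ is $\GG$-stable, and in case (T) the fiber is a whole fiber of $X_p$. From there we continue as before and obtain a second tree module. The two resulting representations of $\hat Q$ lie in the space of the $p$-th stage, and $\phi$ has different ranks on them. By (a) and \eqref{e:action} they are not isomorphic.
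\end{proof}

\section{Filtrations of Real Root Representations} \label{s:real}

The pieces which we are going to attach to $M'$ are real root representations, and they need not be exceptional. We therefore need the following auxiliary statement. Special cases are in \cite{Ringel:98, Wiedemann:08}. We know of no published proof in this generality, so we include one.

\begin{prop} \label{p:real}
An indecomposable representation $M$ whose dimension vector $d$ is a real root is a tree module.
\end{prop}

Let $x = (x_a)$ be the maps of $M$. Put
$$
C^0 = \bigoplus_i \End(M_i), \qquad C^1 = \bigoplus_a \Hom(M_{s(a)},M_{t(a)}), \qquad C^\vee = \bigoplus_a \Hom(M_{t(a)},M_{s(a)}).
$$
The last two spaces are dual under $z \cdot y = \sum_a \tr(z_ay_a)$. Define $\delta: C^0 \to C^1$ by $\delta h = [x,h]$. Let $\Omega \subseteq C^\vee$ be the annihilator of $\im \delta$. It consists of the $z$ with $\sum_a [x_a,z_a] = 0$.

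\begin{lem} \label{l:nil}
The operators $x_a$ and $z_a$, for $a \in Q_1$ and $z \in \Omega$, generate a nilpotent algebra of operators on $\bigoplus_i M_i$.
\end{lem}

\begin{proof}
Choose $\lambda \in k^{Q_0}$ such that an integral vector $v$ satisfies $\sum_i \lambda_iv_i = 0$ exactly if $v \in \Z d$. A module over the deformed preprojective algebra $\Pi^\lambda$ is a representation $(x,y)$ of the double quiver with $\sum_a [x_a,y_a] = \lambda$. We use two results of Crawley-Boevey.
\begin{itemize}
\item A representation of $Q$ extends to a $\Pi^\lambda$-module if $\lambda$ vanishes on the dimension vectors of all its direct summands \cite[Thm.\ 3.3]{CB:01}.
\item The dimension vector $\beta$ of a simple $\Pi^\lambda$-module is a root on which $\lambda$ vanishes, and the variety of $\Pi^\lambda$-modules of dimension vector $\beta$ is then irreducible of dimension $\sum_i \beta_i^2 + 1 - 2\langle \beta,\beta \rangle$ \cite[Thm.\ 1.2]{CB:01}.
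\end{itemize}
By the first, $M$ extends to a $\Pi^\lambda$-module $(x,y)$. The only positive root in $\Z d$ is $d$. By the second result every finite-dimensional simple module has dimension vector $d$ and a dense orbit, so there is only one.

Let $z \in \Omega \otimes \Mat_n(k)$. Then $(x \otimes 1, y \otimes 1 + tz)$ is a $\Pi^\lambda$-module for each $t \in k$, and its composition factors do not depend on $t$. So the trace of any oriented cycle of the double quiver is constant in $t$. Such a cycle contains $l \geq 1$ reversed arrows, and the coefficient of $t^l$ is its trace on $(x \otimes 1,z)$. All these traces vanish. Hence the components of $x \otimes 1$ and $z$ generate a nilpotent algebra.

Now consider a product $w$ of operators $x_a$ and of components of $z^{(1)},\dots,z^{(n)} \in \Omega$, the latter occurring once each and in this order. Take $z = \sum_p z^{(p)} \otimes E_{p,p+1}$, where the $E_{p,q}$ are the matrix units and indices are read modulo $n$. The same word evaluated on $(x \otimes 1,z)$ is block diagonal, and its first block is $w$. So $w$ is nilpotent. Products of the $x_a$ alone are nilpotent too. Thus every element of our algebra has trace zero, and the algebra is nilpotent.
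\end{proof}

Put $F^0 = M$ and let $F^{p+1}$ be the subrepresentation generated by all $z_aF^p$ with $z \in \Omega$. This is a descending filtration, and it reaches zero by the lemma. Let $C^0_+$ and $C^1_+$ be the subspaces of maps which preserve it.

\begin{lem} \label{l:rigid}
We have $\delta(C^0_+) = C^1_+$.
\end{lem}

\begin{proof}
The annihilator of $C^1_+$ is the space $K$ of those $z \in C^\vee$ which map $F^p$ into $F^{p+1}$ for all $p$. It contains $\Omega$, so $C^1_+ \subseteq \im \delta$. It suffices to show that $H = \delta^{-1}(C^1_+)$ equals $C^0_+$.

An element $h \in H$ induces a homomorphism of representations $F^{p+1} \to M/F^{p+1}$. Therefore
\begin{equation} \label{e:gen}
\text{if } hz_aF^p \subseteq F^{p+1} \text{ for all $a$ and all } z \in \Omega, \text{ then } hF^{p+1} \subseteq F^{p+1}.
\end{equation}
For $z \in \Omega$ and $g,h \in C^0$ the Leibniz rule gives
\begin{equation} \label{e:leibniz}
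0 = z \cdot \delta(gh) = (hz) \cdot \delta g + (zg) \cdot \delta h.
\end{equation}

Let $V$ be the span of $K$ and all $zg$ with $z \in \Omega$ and $g \in H$. An element of the annihilator of $V$ lies in $C^1_+$, so it has the form $\delta h$ with $h \in H$. By \eqref{e:leibniz}, $hz$ annihilates $\delta(H) = C^1_+$, so $hz \in K$ for all $z \in \Omega$. By \eqref{e:gen} we get $h \in C^0_+$. This shows that $V$ contains the annihilator of $\delta(C^0_+)$.

Now let $h \in H$ and $z \in \Omega$ be arbitrary. For $g \in C^0_+$ we have $zg \in K$, so $(hz) \cdot \delta g = 0$ by \eqref{e:leibniz}. Hence $hz \in V$.

We show by induction on $p$ that $H$ preserves $F^p$. This is trivial for $p = 0$. If it holds for $p$, then every element of $V$ maps $F^p$ into $F^{p+1}$. In particular all $hz$ do, and \eqref{e:gen} gives the claim for $p+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:real}]
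We use Section \ref{s:red} with $J = \emptyset$. Choose bases adapted to the filtration. Start with the stage in which $\Gamma$ has no arrows, the types and strips are given by the non-zero spaces $F^p_i/F^{p+1}_i$, with larger $p$ coming first, $R = C^0_+$, and $A = C^1_+$. By Lemma \ref{l:rigid} the $R^\times$-orbit of $x$ is open in $A$.

Suppose that $R^\times$ has an open orbit $O$ in $A$ at some stage. Case (N3) cannot occur, since $\tr \phi$ would be a non-constant invariant. In the other cases let $\phi_0$ represent the open orbit in $E$. Then $O \cap A'$ is open and non-empty in $A'$, and it is one $R'^\times$-orbit by Lemma \ref{l:step}. So at the last stage $x_0 \cong M$. As $R_0 \subseteq \End(x_0)$ and $M$ is indecomposable, $\Gamma$ is a tree.
\end{proof}

\section{Parabolic Weyl Orbits} \label{s:glue}

Now let $J \subseteq Q_0$ be arbitrary. For $j \in J$ let $Q^{j,+}$ be the full subquiver on $J$ together with a new vertex $\infty$ and one arrow $\infty \to j$. Define $Q^{j,-}$ in the same way with an arrow $j \to \infty$. For $w \in W_J$, the vector $w\alpha_\infty$ is a positive real root of either quiver. We write
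$$
w\alpha_\infty = \alpha_\infty + \gamma_j(w) \qquad \text{with } \gamma_j(w) \in \Z^J.
$$
By induction on the length of $w$, the difference $wv - v$ is a linear function of the numbers $(v,\alpha_j)$ with $j \in J$, and its coefficients depend only on $w$ and the subquiver on $J$. Hence
\begin{equation} \label{e:weyl}
wv = v - \sum_{j \in J} (v,\alpha_j)\gamma_j(w) \qquad \text{for all } v \in \Z^{Q_0}.
\end{equation}

The next construction is a variant of the gluing functors of \cite{Ringel:80, Weist:15}. We give the proof because $M'$ may have non-trivial endomorphisms.

\begin{prop} \label{p:glue}
Let $M'$ be a reduced tree module of dimension vector $e'$ such that $\hat M'$ is indecomposable. For each $j \in J$ put $n_j = -(e',\alpha_j)$ and choose $w_{j,1},\dots,w_{j,n_j} \in W_J$. Then there is an indecomposable tree module $M$ with $\hat M \cong \hat M'$ and
$$
\dimv M = e' + \sum_{j \in J} \sum_{p=1}^{n_j} \gamma_j(w_{j,p}).
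$$
\end{prop}

\begin{proof}
Fix a tree basis of $M'$. The space $\Ext^1(M',S_j)$ is the cokernel of $(M'_j)^* \to \bigoplus_{t(a)=j} (M'_{s(a)})^*$. So it has a basis represented by pairs $(a,b)$ of an arrow $a$ ending in $j$ and a basis vector $b$ of $M'_{s(a)}$. We call these pairs positive. Similarly, $\Ext^1(S_j,M')$ is the cokernel of $M'_j \to \bigoplus_{s(a)=j} M'_{t(a)}$. It has a basis represented by pairs $(a,b)$ of an arrow $a$ starting in $j$ and a basis vector $b$ of $M'_{t(a)}$, which we call negative. As $M'$ is reduced, we have chosen $n_j$ pairs at $j$ in total. Assign the elements $w_{j,p}$ to them.

For a pair $c = (a,b)$ at $j$, with assigned element $w$, let $Y^c$ be the indecomposable representation of $Q^{j,\pm}$ of dimension vector $w\alpha_\infty$, the sign being that of $c$. By Proposition \ref{p:real} it has a tree as a coefficient quiver. Attach this tree to the tree of $M'$ by identifying its vertex over $\infty$ with $b$, and label the arrows which meet that vertex by $a$. Doing this for all $c$ gives a tree module $M$ of the required dimension vector.

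As a vector space, $M$ is the direct sum of $M'$ and the restrictions $Y^c|_J$. The sum $P$ of the $Y^c|_J$ with $c$ positive is a subrepresentation. So is $P \oplus M'$, and its quotient by $P$ is $M'$. Hence $\hat M \cong \hat M'$.

Suppose that $M$ is decomposable. As $\hat M$ is indecomposable, $M$ has an indecomposable direct summand $B$ which is supported on $J$. Let $\iota: B \to M$ and $\pi: M \to B$ satisfy $\pi\iota = 1$. Denote their components by $\iota',\iota^c$ and $\pi',\pi^c$. For negative $c$ let $\xi^c$ be the linear form given by the arrow $j \to \infty$ of $Y^c$.

We claim that $\iota' = 0$ and that $\xi^c\iota^c = 0$ for all negative $c$. We use induction along a composition series of $B$. Let $y \in B_j$ be a vector such that the claim holds on its images under all arrows. The $M'$-component of the equations $M_a\iota(y) = \iota(B_ay)$ reads
$$
\big(M'_a\iota'(y)\big)_{s(a)=j} + \sum_{c \text{ negative at } j} \xi^c(\iota^cy)\,c = 0 \qquad \text{in } \bigoplus_{s(a)=j} M'_{t(a)}.
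$$
The pairs $c$ are linearly independent in $\Ext^1(S_j,M')$, so all $\xi^c(\iota^cy)$ vanish. Then $\iota'(y) = 0$ because $\Hom(S_j,M') = 0$. This proves the claim.

It follows that each $\iota^c$ is a homomorphism $B \to Y^c$ of representations of $Q^{j,\pm}$. Dually, $\pi' = 0$ and each $\pi^c$ is a homomorphism $Y^c \to B$. We have $\sum_c \pi^c\iota^c = 1$ in the local ring $\End(B)$, so one of the terms is invertible. Then $B$ is a direct summand of some $Y^c$. This is impossible, as $Y^c$ is indecomposable and non-zero at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:core} to the full subquiver on $\supp e$ and the set $J \cap \supp e$. Extended by zero, the resulting module $M'$ satisfies the hypotheses of Proposition \ref{p:glue} for $Q$ and $J$. Let $e' = \dimv M'$. The vector $e - e'$ is non-negative and supported on $J \cap \supp e$.

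Consider a component $j_1 \to \dots \to j_r$ of $J \cap \supp e$. Put $l_p = (e-e')_{j_p}$ and $l_0 = 0$. By (A1), and because $M'$ is reduced,
$$
l_p - l_{p-1} = \langle e-e',\alpha_{j_p} \rangle \leq -\langle e',\alpha_{j_p} \rangle \leq n_{j_p}.
$$
The sequence $(l_p)$ is a sum of indicator functions of intervals, of which exactly $\max(l_p - l_{p-1},0)$ begin at $p$. So $e - e'$ is a sum of vectors $\beta = \alpha_{j_p} + \dots + \alpha_{j_q}$, and at most $n_j$ of them begin at any given vertex $j$.

Let $w \in W_J$. In $Q^{j_p,\pm}$ we have $s_{j_q} \cdots s_{j_p}\alpha_\infty = \alpha_\infty + \beta$, and thus
$$
\gamma_{j_p}(ws_{j_q} \cdots s_{j_p}) = \gamma_{j_p}(w) + w\beta.
$$
For each summand $\beta$ choose one of the $n_{j_p}$ elements at $j_p$ in Proposition \ref{p:glue} to be $ws_{j_q} \cdots s_{j_p}$. Choose all remaining elements to be $w$. By \eqref{e:weyl} the resulting indecomposable tree module $M$ has dimension vector
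$$
e' + \sum_{j \in J} n_j\gamma_j(w) + w(e-e') = we' + w(e-e') = we.
$$
If $e$ is imaginary, we do this for both modules of Theorem \ref{t:core}. The results are not isomorphic because $\hat M \cong \hat M'$.
\end{proof}

\begin{rem}
The essential use of (A2) is in Lemma \ref{l:sym}, which needs the compositions through $J$ to form ladder matrices. We do not know how to remove this condition.
\end{rem}

\section{Application to Non-Schur Roots} \label{s:appl}

Suppose that both inequalities in (A1) are strict at some $j \in J$, and let $d = s_je$. Then $\langle d,\alpha_j \rangle = -\langle \alpha_j,e \rangle > 0$ and $\langle \alpha_j,d \rangle = -\langle e,\alpha_j \rangle > 0$. So $S_j$ is a quotient and a subrepresentation of every representation of dimension vector $d$, and $d$ is not a Schur root. The same holds for the images of $d$ under any sequence of reflections at vertices which are different from $j$ and not adjacent to it.

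If no two vertices of $J$ are adjacent, we also reach all dimension vectors between $e$ and its reflections.

\begin{cor}
Let $e$ be a Schur root and let $J$ be a set of pairwise non-adjacent vertices which satisfies \textup{(A1)}. Then every vector
$$
d = e + \sum_{j \in J} l_j\alpha_j \qquad \text{with } 0 \leq l_j \leq -(e,\alpha_j)
$$
is the dimension vector of an indecomposable tree module, and of at least two if $e$ is imaginary.
\end{cor}

\begin{proof}
Take $M'$ and $e'$ as in the proof of Theorem \ref{t:main}. Then $n_j = -(e,\alpha_j) + 2(e_j - e'_j) \geq d_j - e'_j$. In Proposition \ref{p:glue} choose $d_j - e'_j$ of the elements at $j$ to be $s_j$ and the others to be $1$.
\end{proof}

\begin{ex} \label{e:thin}
Let $Q$ have two sources, two sinks, and a set $J$ of $n \geq 4$ further vertices. Each vertex of $J$ receives an arrow from both sources and sends an arrow to both sinks. The vector $e$ with all entries equal to $1$ is a Schur root, and $J$ is admissible for it. A tree module of dimension vector $e$ has $n+3$ non-zero maps, whereas a reduced representation needs at least $2n$. So no tree module of dimension vector $e$ is reduced. This shows that the inequalities in Theorem \ref{t:core} cannot be replaced by equalities.
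\end{ex}

\begin{ex}
Take a path $j_1 \to \dots \to j_r$ and attach three new sources and three new sinks to each of its vertices. Let $e$ be $2n$ on the path and $n$ on the leaves, where $n \geq 1$. Then $(e,\alpha_i) \leq 0$ for all $i$ and $\langle e,e \rangle = (4-6r)n^2 < 0$, so $e$ is a Schur root by \cite{Kac:80, Kac:82}. Let $Q$ be any acyclic quiver which contains this one as a full subquiver, and let $J$ consist of all its vertices except the $6r$ leaves. Then $J$ is admissible for $e$, with strict inequalities along the path. So the orbit $W_Je$ contains non-Schur roots with $1 + (6r-4)n^2$ parameters. By Theorem \ref{t:main}, each of its members is the dimension vector of at least two indecomposable tree modules.
\end{ex}

\end{document}
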